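\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}\newcommand{\X}{\mathcal X}\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}\newcommand{\LL}{\mathcal L}\newcommand{\OO}{\mathcal O}
\newcommand{\V}{\mathbb V}\newcommand{\Sy}{\mathfrak S}
\newcommand{\ch}{\operatorname{ch}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dlog}{\operatorname{dlog}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
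\newtheorem{remark}[theorem]{Remark}

\title[A combinatorial characterisation of complex reflection groups]{A combinatorial characterisation of complex reflection groups of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $J$-groups of Achar and Aubert form a family of abstract groups whose finite members are the complex reflection groups of rank two. We construct such a family in every rank. A $J$-group of rank $n$ is obtained from a finite set carrying an action of the Artin group of type $B_n$ and integer labels, subject to a numerical identity. We show that every finite $J$-group is a complex reflection group, and that every irreducible complex reflection group is a $J$-group. The first statement is proved without the Shephard--Todd classification (the second one uses it). The identity is the equality case of an inequality satisfied by all admissible labelled sets. We also construct a reflection representation, give a finiteness criterion and an order formula, and identify the minimal infinite cases with central extensions of crystallographic groups and of complex hyperbolic lattices.
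\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An automorphism of finite order of $\C^n$ that fixes exactly a hyperplane is called a pseudo-reflection, and a finite group generated by pseudo-reflections is called a complex reflection group (see \cite{LT}). The irreducible ones were listed by Shephard and Todd \cite{ST}: they are the groups $G(de,e,n)$ and $34$ further groups $G_4,\dots,G_{37}$. Those that can be realised over the real numbers have a description in which no vector space appears:

\begin{theorem}[\cite{Cox1,Cox2}]
The finite real reflection groups are exactly the finite Coxeter groups.
\end{theorem}

Several extensions to the complex case have been considered. Allowing generators of any finite order in a Coxeter presentation yields the symmetry groups of regular complex polytopes \cite{Cox3}, but not groups such as $G_{24}$ or $G_{31}$. The diagrams of Brou\'e, Malle and Rouquier \cite{BMR} cover all cases, but they are written down group by group. A satisfactory statement was found in rank two by Achar and Aubert. They call $J$-groups certain normal subgroups, generated by conjugates of powers of the generators, of the groups
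\[
J(k,l,m)=\langle r_1,r_2,r_3\mid r_1^k=r_2^l=r_3^m=1,\ r_1r_2r_3=r_2r_3r_1=r_3r_1r_2\rangle .
\]

\begin{theorem}[{\cite[Theorem 1.2]{AA}}]\label{thmAA}
The finite $J$-groups of Achar and Aubert are exactly the complex reflection groups of rank two.
\end{theorem}

Presentations, centres and isomorphism types were then determined by Gobet \cite{Go} for toric reflection groups and by Haladjian \cite{Ha} for $J$-reflection groups. Garnier and Haladjian \cite{GH} treated a wider family. All these families are confined to rank two, whereas the problem that motivates \cite{Ha} is to find an analogue of Coxeter groups for all complex reflection groups. In this article we extend Theorem \ref{thmAA} to every rank.

Our starting point is that $J(k,l,m)$ is a quotient of a subgroup of index two in the Artin group of type $B_2$. We allow any subgroup of finite index in type $B_n$:

\begin{definition}
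Let $A$ be the Artin group of type $B_n$ and let $\X$ be the set of conjugates of its standard generators. A \textbf{datum} of rank $n$ is a pair $\D=(\Gamma,e)$, where $\Gamma\subset A$ has finite index and $e\colon\X\to\Z_{>0}$ is a function, invariant under conjugation by $\Gamma$, such that $x^{e(x)}\in\Gamma$ for all $x$. Its \textbf{parent group} is
\[
G(\D)=\Gamma/\langle x^{e(x)},\ x\in\X\rangle .
\]
\end{definition}

A datum is a finite object: it amounts to $n$ permutations of the set $\Omega=\Gamma\backslash A$ satisfying the braid relations, with labels on their cycles. The orbits in $\Omega$ of the irreducible standard parabolic subgroups of $A$ are called \emph{residues}. By averaging the labels we attach to each residue $O$ a rational number $s(O)$, its \emph{curvature}. For $J(k,l,m)$ one finds $s(\Omega)=\frac1k+\frac1l+\frac1m-1$. A second average, involving only the residues of rank at most two, gives the \emph{defect} $\delta(\D)$. A datum is a \emph{$J$-datum} if $n\le2$, or if it satisfies three elementary conditions (we say that it is \emph{admissible}) and $\delta(\D)=0$. A \emph{$J$-group} is a subgroup of finite index of the parent group of a $J$-datum which is generated by algebraic reflections, that is, by images of powers of elements of $\X$. Precise definitions are given in Section \ref{secdef}. Our main result is the following:

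\begin{theorem}[Theorem \ref{main}]\label{mainintro}
Every finite $J$-group is a complex reflection group, whose pseudo-reflections are its algebraic reflections. Every irreducible complex reflection group is a $J$-group.
\end{theorem}

The complex reflection groups are therefore exactly the direct products of finite $J$-groups. For instance, Klein's group $G_{24}$ is obtained from two permutations of seven points (Example \ref{klein}). The condition $\delta=0$ is an extremal one, and it provides a substitute for the geometric representation of a Coxeter group:

\begin{theorem}[Theorem \ref{ineq}]
Let $\D$ be an admissible datum of rank $n\ge3$. Then $\delta(\D)\ge0$. If $\delta(\D)=0$, then $G(\D)$ has a representation of dimension $n$ in which every algebraic reflection is a pseudo-reflection of the order prescribed by the labels.
\end{theorem}

The curvatures play the role of the principal minors of the Gram matrix:

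\begin{theorem}[Theorems \ref{finite} and \ref{lanner}]
Let $\D$ be a $J$-datum of rank $n\ge3$ and put $\kappa=s(\Omega)/n$.\\
(1) The group $G(\D)$ is finite if and only if every residue has positive curvature. Its order is then $n!/(\kappa^n|\Omega|)$.\\
(2) If $\kappa\le0$ and every residue of rank less than $n$ has positive curvature, then $G(\D)$ is a central extension, by a cyclic group, of a crystallographic group acting on $\C^{n-1}$ (if $\kappa=0$) or of a cocompact lattice of $\mathrm{PU}(1,n-1)$ (if $\kappa<0$).
\end{theorem}

Part (2) is the higher rank counterpart of the description of $J$-reflection groups as central extensions of triangle groups in \cite{Go,Ha}. As in rank two, our family does not contain the infinite Coxeter groups in general. We do not classify $J$-data, and we make no claim about the faithfulness of the reflection representation of an infinite $J$-group.

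The proofs are geometric and owe much to earlier work. A datum defines a branched covering of a space of configurations, modelled on the Lyashko--Looijenga coverings of Bessis \cite{Be}. Bessis goes from a reflection group to a covering, and our main task is to go back. Geometric structures on complements of weighted arrangements were studied by Hirzebruch \cite{Hi}, whose Kummer coverings we use, and by Couwenberg, Heckman and Looijenga \cite{CHL}, who start from a flat connection. The idea of obtaining such a connection from a Chern number identity by means of Mochizuki's theorems \cite{Mo} is due to Panov \cite{Pa}, and was developed in all dimensions by de Borbon and Panov \cite{dBP1,dBP2}. Our defect is an analogue of their quadratic form. In our situation the weights vary from sheet to sheet of the covering, and their stability arguments are not available. We use instead a Higgs field that exists on every covering. For reflection groups it is the dual multiplication of Dubrovin \cite{Du} (see also \cite{AL}). The last step, from flatness to linearity, is in the spirit of the characterisation of quotients of projective space in \cite{GKP}.

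Section 2 contains the definitions, some examples, the inequality $\delta\ge0$ and the reflection representation. In Section 3 we determine the finite and the minimal infinite parent groups, and we realise the irreducible complex reflection groups as $J$-groups.

\section{\texorpdfstring{$J$}{J}-groups of arbitrary rank}

In this section we define $J$-groups and attach an algebraic cone to every residue. After some examples, we prove the defect inequality and study its equality case.

\subsection{Definitions}\label{secdef}

Let $U=\C^n$, with coordinates $u_1,\dots,u_n$. We consider the hyperplanes $u_i=0$, said to be of type $0$, and $u_i=u_j$, said to be of type $1$. The linear form defining such a hyperplane $H$ is denoted by $\alpha_H$, and $U^\circ$ is the complement of their union. The group $A=\pi_1(U^\circ/\Sy_n)$ is the Artin group of type $B_n$. Its generator $\sigma_0$ turns $u_1$ around $0$, and for $1\le i<n$ its generator $\sigma_i$ is the half twist exchanging $u_i$ and $u_{i+1}$. We write $\Pi=\pi_1(U^\circ)$ for the kernel of $A\to\Sy_n$. The set $\X$ is the union of the conjugacy class $\X_0$ of $\sigma_0$ and the conjugacy class $\X_1$ of the other generators. We put $\varepsilon=1$ on $\X_0$ and $\varepsilon=2$ on $\X_1$.

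\begin{definition}
Let $\D=(\Gamma,e)$ be a datum. Write $\Gamma^e$ for the normal subgroup of $\Gamma$ generated by the $x^{e(x)}$, so that $G(\D)=\Gamma/\Gamma^e$. For $x\in\X$, let $\ell(x)$ be the least positive integer such that $x^{\ell(x)}\in\Gamma$, and set
\[
p(x)=\frac{e(x)}{\ell(x)},\qquad a(x)=1-\frac{\varepsilon(x)}{e(x)} .
\]
Let $r_x\in G(\D)$ be the image of $x^{\ell(x)}$. The nontrivial powers of the elements $r_x$ are the \textbf{algebraic reflections} of $G(\D)$.
\end{definition}

The group $\Gamma$ has finitely many orbits on $\X$, so the Reidemeister--Schreier algorithm gives a finite presentation of $G(\D)$. For $\omega=\Gamma g\in\Omega$ we put $a_i(\omega)=a(g\sigma_ig^{-1})$. We denote by $\langle\varphi\rangle_O$ the mean of a function $\varphi$ over a subset $O\subset\Omega$, and we omit $O$ when $O=\Omega$.

Let $I\subset\{0,\dots,n-1\}$ be an interval with $k$ elements and least element $i$. Let $A_I$ be the subgroup generated by the $\sigma_j$ with $j\in I$, and let $\Sy_I$ be its image in $\Sy_n$. Let $F_I$ be the flat $u_1=\dots=u_k=0$ if $i=0$, and the flat $u_i=\dots=u_{i+k}$ otherwise. Then $A_I$ is an Artin group of type $B_k$ or $A_k$. It is the fundamental group of the quotient by $\Sy_I$ of the complement in $U/F_I$ of the hyperplanes containing $F_I$.

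\begin{definition}
A \textbf{residue} of type $I$ and rank $k$ is an orbit $O$ of $A_I$ in $\Omega$. Its \textbf{curvature} is
\[
s(O)=k-k\langle a_0\rangle_O-\tbinom k2\langle a_1\rangle_O\ \text{ if } i=0,\qquad
s(O)=k-\tbinom{k+1}2\langle a_i\rangle_O\ \text{ if } i>0 .
\]
The residue is \textbf{positive} if $s(O)>0$. We put $\kappa=s(\Omega)/n$.
\end{definition}

A point $\Gamma g$ of $O$ gives a subgroup $\Gamma_O=g^{-1}\Gamma g\cap A_I$ and a function $x\mapsto e(gxg^{-1})$, that is, a datum for $A_I$. We write $G(O)$ for its parent group. We shall see in Lemma \ref{rank2} that $G(O)$ is finite when $O$ is positive of rank two.

\begin{definition}
Let $O$ be a residue of type $I$ and rank two. Set
\[
d(O)=\begin{cases}s(O)^2-\dfrac{4|\Sy_I|}{|O|\,|G(O)|}&\text{if $O$ is positive,}\\ 0&\text{otherwise,}\end{cases}
\qquad q(O)=\frac{(2-s(O))^2+d(O)}2 .
\]
For $n\ge3$, let $q_{01}(\omega)$ and $q_{12}(\omega)$ be the values of $q$ on the residues of types $\{0,1\}$ and $\{1,2\}$ containing $\omega$. The \textbf{defect} of $\D$ is
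\begin{equation}\label{defect}
\delta(\D)=n(1-\kappa)^2+(n-2)\Big(n\langle a_0^2\rangle+\tbinom n2\langle a_1^2\rangle\Big)-\tbinom n2\langle q_{01}\rangle-\tbinom n3\langle q_{12}\rangle .
\end{equation}
\end{definition}

Remark \ref{conepoints} below explains how to read $d(O)$ directly from the permutations.

\begin{definition}
A datum of rank $n\ge3$ is \textbf{admissible} if:\\
(A1) $p\ge2$ on $\X_0$ and $e\ge2$ on $\X_1$;\\
(A2) the image of $\Gamma$ in $\Sy_n$ is transitive;\\
(A3) the residues of type $\{1,2\}$ are positive.\\
A \textbf{$J$-datum} is a datum of rank at most two, or an admissible datum of defect zero. A \textbf{$J$-group} is a subgroup of finite index of $G(\D)$, for a $J$-datum $\D$, that is generated by algebraic reflections.
\end{definition}

\subsection{The cone attached to a residue}

We use the language of klt pairs as in \cite{KM}. Let $O$ be a residue of type $I$ and rank $k$. In this subsection, $e,\ell,p,a$ refer to the datum induced on $O$. The $A_I$-set $O$ defines a connected finite covering $M_O^\circ$ of the space whose fundamental group is $A_I$. Let $M_O$ be the normalisation of $(U/F_I)/\Sy_I$ in this covering. The loops around the prime divisors of $M_O\setminus M_O^\circ$ are the elements $x^{\ell(x)}$. We write $D_x$ for the divisor corresponding to $x$, and we set
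\[
\Delta_O=\sum\Big(1-\frac1{p(x)}\Big)D_x ,
\]
each divisor being counted once. Then $G(O)$ is the orbifold fundamental group of the smooth locus of $(M_O,\Delta_O)$. For $O=\Omega$ we simply write $(M,\Delta)$.

The scaling action of $\C^*$ on $U$ lifts to $M_O$ after composition with a power map. We normalise weights so that linear forms on $U$ have weight $1$; weights are thus rational numbers. The variety $M_O$ is a cone with vertex $0$. For $k\ge2$, let $P=P_O=(M_O\setminus0)/\C^*$, and let $L$ be the ample $\Q$-divisor class on $P$ corresponding to weight $1$. Let $\Delta_P$ be the boundary, with standard coefficients, for which $K_P+\Delta_P$ pulls back to $K_{M_O}+\Delta_O$. A general $\C^*$-orbit defines a central element $\zeta\in G(O)$, and $G(O)/\langle\zeta\rangle$ is the orbifold fundamental group of the smooth locus of $(P,\Delta_P)$.

The quotient of $M_O$ by a suitable finite subgroup of $\C^*$ is the affine cone over $P$ for an ample line bundle proportional to $L$. By \cite[Lemma 3.1]{Ko} and \cite[Proposition 5.20]{KM}, the pair $(M_O\setminus0,\Delta_O)$ is klt if and only if $(P,\Delta_P)$ is, and
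\begin{equation}\label{kltcone}
(M_O,\Delta_O)\text{ is klt}\iff(P,\Delta_P)\text{ is klt and }K_P+\Delta_P\sim_\Q cL\text{ for some }c<0 .
\end{equation}

\begin{lemma}\label{cone}
Let $O$ be a residue of rank $k\ge2$.\\
(1) We have $(K_P+\Delta_P)\cdot L^{k-2}=-s(O)L^{k-1}$. In particular, $O$ is positive if $(M_O,\Delta_O)$ is klt.\\
(2) Assume that $(M_O\setminus0,\Delta_O)$ is klt. If $k\ge3$, assume also that there is a morphism $f\colon\Gamma_O\to\Q$ with $f(x^{e(x)})=1$ for all $x$. Then $K_P+\Delta_P\equiv-s(O)L$. If moreover $O$ is positive, then $(M_O,\Delta_O)$ is klt.
\end{lemma}

\begin{proof}
(1) The constant volume form $\eta$ on $U/F_I$ has weight $k$ and is $\Sy_I$-invariant up to sign. It vanishes to order $\ell(x)/\varepsilon(x)-1$ along $D_x$, so
\begin{equation}\label{canon}
\operatorname{div}(\eta)+\Delta_O=\sum a(x)\frac{\ell(x)}{\varepsilon(x)}D_x=\sum\Big(\frac{\ell(x)}{\varepsilon(x)}-\frac1{p(x)}\Big)D_x .
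\end{equation}
The product of the forms $\alpha_H$ of one type has divisor $\sum(\ell(x)/\varepsilon(x))D_x$, the sum being over the divisors of that type. The degree of each term is proportional to the number of sheets of the covering that meet along $D_x$. The image of \eqref{canon} in $P$ thus has degree $(k-s(O))L^{k-1}$. Its class is $K_P+\Delta_P+kL$, which gives the formula. The second assertion follows from \eqref{kltcone}.

(2) If $k=2$, then $P$ is a curve and the numerical equivalence is (1). Let $k\ge3$. By \eqref{canon}, we have $K_{M_O}+\Delta_O\sim_\Q-\sum D_x/p(x)$. Choose a smooth $\C^*$-stable open set $M'\subset M_O$, with complement of codimension at least two, such that $P'=M'/\C^*$ is smooth. The class $f\in H^1(M_O^\circ,\Q)$ has residue $1/p(x)$ along $D_x$, so $K_{M_O}+\Delta_O$ vanishes in $H^2(M',\Q)$. By the Gysin sequence, $K_P+\Delta_P-cL$ vanishes in $H^2(P',\Q)$ for some $c\in\Q$. This divisor is $\Q$-Cartier, and its pull-back to a resolution of $P$ is homologous to an exceptional divisor. The latter is zero by the negativity lemma. Hence $K_P+\Delta_P\equiv cL$, and $c=-s(O)$ by (1).

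If $s(O)>0$, then $(P,\Delta_P)$ is klt and $-(K_P+\Delta_P)$ is ample. By the base point free theorem, numerically trivial $\Q$-Cartier divisors on $P$ are $\Q$-linearly trivial, and \eqref{kltcone} applies.
\end{proof}

\begin{lemma}\label{rank2}
Let $O$ be a residue of rank two. The group $G(O)$ is finite if and only if $O$ is positive. In that case $M_O=\C^2/G(O)$, where $G(O)$ acts faithfully and linearly in homogeneous coordinates $y_1,y_2$, and $\C^2\to M_O$ has ramification index $p(x)$ over $D_x$. The weights $w_1,w_2$ of $y_1,y_2$ satisfy
\[
w_1+w_2=s(O),\qquad (w_1-w_2)^2=d(O).
\]
\end{lemma}

\begin{proof}
If $s(O)\le0$, the orbifold curve $(P,\Delta_P)$ has nonpositive Euler characteristic by Lemma \ref{cone}(1), so $G(O)/\langle\zeta\rangle$ is infinite. If $s(O)>0$, then $(M_O,\Delta_O)$ is klt by Lemma \ref{cone}(2). A klt surface pair with standard coefficients is locally a quotient of a smooth germ, with the given boundary as branch divisor \cite[Section 2.2]{CGG}. So $G(O)$ is finite and the corresponding covering of $M_O$ is a smooth cone, that is, an affine plane. The finite group $G(O)$ commutes with $\C^*$, hence is linear in suitable homogeneous coordinates. The form $dy_1\wedge dy_2$ shows that $K_P+\Delta_P\sim_\Q-(w_1+w_2)L$, whence $w_1+w_2=s(O)$. Finally, the product of the degrees of $\Sy_I$ on $U/F_I$ is $|\Sy_I|$. Computing the degree of $\C^2\to(U/F_I)/\Sy_I$ gives $|O|\,|G(O)|=|\Sy_I|/(w_1w_2)$.
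\end{proof}

\begin{remark}\label{conepoints}
If $w_1=w_2$, then $(P,\Delta_P)$ is a quotient of $\mathbb P^1$ by a finite group. If $w_1\ne w_2$, then $G(O)$ is diagonal, and $(P,\Delta_P)$ is a sphere with two cone points whose orders (one of which may be $1$) are in the ratio $w_1:w_2$. So $d(O)$ is determined by $s(O)$ and the cone points.

These are read on the quotient $\overline O$ of $O$ by the centre of $A_I$. A cycle of length $w$ of a generator on $\overline O$, with label $e$, gives a cone point of order $e/w$. The other cone points come from the fixed points of $\sigma_0\sigma_1$ (order $2$) in type $\{0,1\}$, and from those of $\sigma_1\sigma_2\sigma_1$ and $\sigma_1\sigma_2$ (orders $2$ and $3$) in type $\{1,2\}$.
\end{remark}

\begin{remark}\label{local}
Near a point lying over a general point of $F_I$, the pair $(M,\Delta)$ is the product of $(M_O,\Delta_O)$ with a smooth germ, for a residue $O$ of type $I$. Every residue occurs in this way.

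Up to $\Sy_n$, an arbitrary flat is an intersection $F_{I_1}\cap\dots\cap F_{I_r}$, where the intervals $I_j$ are disjoint and not adjacent. Near a point over a general point of this flat, $M$ is given by the orbit of some $\omega\in\Omega$ under $A_{I_1}\times\dots\times A_{I_r}$. Let $O_j$ be the orbit of $\omega$ under $A_{I_j}$. The product of the $M_{O_j}$ with a smooth germ maps finitely onto this germ of $M$. The map is unramified in codimension one and respects the boundaries, because the numbers $\ell(x)$ and $e(x)$ are the same on both sides. So $(M,\Delta)$ is klt at this point if all the $(M_{O_j},\Delta_{O_j})$ are klt. The same holds with any $M_O$ in place of $M$.
\end{remark}

\subsection{Examples}

\begin{example}\label{exrank2}
Let $n=2$ and $\Gamma=\Pi$. Let $e$ take the values $k$ and $l$ on the two $\Pi$-classes in $\X_0$, and the value $2m$ on $\X_1$. Then $G(\D)=J(k,l,m)$ and $s(\Omega)=\frac1k+\frac1l+\frac1m-1$. The $J$-reflection groups of \cite{Ha} have finite index in such groups and are generated by algebraic reflections, so they are $J$-groups in our sense.
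\end{example}

In the next examples, $n\ge3$, the generator $\sigma_0$ acts trivially on $\Omega$, the function $e$ has a constant value $p\ge2$ on $\X_0$, and $e\ge2$ on $\X_1$. A residue of type $\{0,1\}$ is then a cycle of $\sigma_1$, with some label $e$. Its cone points have orders $(p,p,e/2)$ or $(2,p,e)$, according to whether its length is even or odd. So $d=0$ and $q_{01}=(2a_0+a_1)^2/2$. Substituting in \eqref{defect}, the terms containing $a_0$ cancel, and we obtain
\begin{equation}\label{simple}
\kappa=\frac1p-\frac{n-1}2\langle a_1\rangle,\qquad
\delta=\frac{n(n-1)^2}4\langle a_1\rangle^2+\Big(n-\frac52\Big)\tbinom n2\langle a_1^2\rangle-\tbinom n3\langle q_{12}\rangle .
\end{equation}
In particular, the defect does not depend on $p$.

\begin{example}\label{shephard}
Let $\Gamma=A$ and let $e=r$ on $\X_1$, with $2\le r\le5$. The residue of type $\{1,2\}$ has curvature $6/r-1>0$ and cone points $(2,3,r)$. So $q_{12}=9a_1^2/2$, and \eqref{simple} gives $\delta=0$. The parent group is the quotient of $A$ by $\sigma_0^p=\sigma_1^r=1$. It is $G(p,1,n)$ for $r=2$, and $G_{26}$ for $(n,p,r)=(3,2,3)$ (see \cite{BMR}).
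\end{example}

\begin{example}\label{klein}
Let $n=3$ and $\Omega=\{1,\dots,7\}$, with
\[
\sigma_1=(1\,7\,2\,5)(3\,6\,4),\qquad\sigma_2=(1\,4\,3\,7)(2\,5\,6),
\]
and let $e=\ell$ on $\X_1$. Then $\langle a_1\rangle=3/7$ and $\langle a_1^2\rangle=4/21$. Condition (A2) holds because $7$ is prime to $|\Sy_3|$. The only residue $O$ of type $\{1,2\}$ has curvature $5/7$. The permutations $\sigma_1\sigma_2\sigma_1=(1\,7)(2\,4)(3\,5)$ and $\sigma_1\sigma_2=(2\,6\,3)(4\,7\,5)$ each have one fixed point, so $O$ has two cone points, of orders $2$ and $3$. Its weights are $2/7$ and $3/7$, whence $|G(O)|=7$ and $q_{12}=41/49$. Thus
\[
\delta=\frac{27}{49}+\frac27-\frac{41}{49}=0,\qquad\kappa=\frac1p-\frac37 .
\]
For $p=2$, Theorem \ref{finite} shows that $G(\D)$ is a linear group of order $6\cdot14^3/7=2352$. Its quotient by the algebraic reflections is $G(O)$. They therefore generate a group of order $336$, with degrees $4,6,14$, which is $G_{24}$. For $p=3$, Theorem \ref{lanner} gives a cocompact lattice of $\mathrm{PU}(1,2)$.
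\end{example}

\subsection{The defect inequality and the reflection representation}\label{secineq}

\begin{theorem}\label{ineq}
Let $\D$ be an admissible datum of rank $n\ge3$. Then $\delta(\D)\ge0$. If $\delta(\D)=0$, the following hold:\\
(1) There is a representation $\rho\colon G(\D)\to\mathrm{GL}_n(\C)$ such that $\rho(r_x)$ is a pseudo-reflection of order $p(x)$ whenever $p(x)\ge2$. In particular, $r_x$ has order $p(x)$.\\
(2) There is a morphism $f\colon\Gamma\to\Q$ such that $f(x^{e(x)})=1$ for all $x\in\X$.
\end{theorem}

The proof goes as follows. We construct a smooth surface $Z$ and a vector bundle $\E$ on it, which represents the orbifold tangent bundle of $(M,\Delta)$. We show that $\ch_2(\E)$ is a negative multiple of $\delta$ (Lemma \ref{chern}) and that $\E$ carries a logarithmic Higgs field (Lemma \ref{higgs}). We then degenerate this field to a nilpotent one (Lemma \ref{degen}) and apply the following result. A \emph{logarithmic Higgs bundle} is a vector bundle $Q$ with a map $\theta\colon Q\to Q\otimes\Omega^1(\log D)$ such that $\theta\wedge\theta=0$. Stability always refers to slopes of $\theta$-stable subsheaves.

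\begin{theorem}[{\cite[Theorems 1.4 and 1.7]{Mo}, \cite{Si1}}]\label{nah}
Let $Z$ be a smooth projective surface with a simple normal crossing divisor $D$ and an ample class $\Theta$. Let $(Q,\theta)$ be a logarithmic Higgs bundle.\\
(1) If $(Q,\theta)$ is $\Theta$-stable, then $2\ch_2(Q)\le c_1(Q)^2/\rk Q$.\\
(2) Assume that $\theta$ is nilpotent and that $(Q,\theta)$ is a direct sum of $\Theta$-stable Higgs bundles with $c_1\equiv0$ and $\ch_2=0$. Then $(Q,\theta)$ determines a local system $\V$ of the same rank on $Z\setminus D$, compatibly with automorphisms of $(Z,D,\Theta,Q,\theta)$, with the following properties.
\begin{enumerate}
\item[(a)] If $\theta$ has no pole along a component $B$ of $D$, then $\V$ extends over the general point of $B$. An automorphism of finite order fixing $B$ pointwise has the same eigenvalues on the fibres of $\V$ and of $Q$ there.
\item[(b)] If $\V$ is trivial, then $\theta=0$ and $Q=\V\otimes\OO_Z$.
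\end{enumerate}
\end{theorem}

Here $\V$ underlies the tame harmonic bundle given by \cite{Mo} for the trivial parabolic structure. Property (a) is Simpson's comparison of residues \cite[p.~720]{Si1}, applied on a disc transversal to $B$ and on its quotient by the automorphism. For (b), the filtrations on $\V$ are trivial because $\theta$ is nilpotent. Simpson's equivalence, applied on ample curves, then gives $\theta=0$. The harmonic metric is thus flat, and flat frames extend to frames of $Q$.

\subsubsection*{The surface $Z$}
Let $g_1,\dots,g_{n-3}$ be general homogeneous symmetric polynomials in the $u_i$, of degrees divisible by $n!$. They define a surface $Y_0\subset\mathbb P(U)$, of some degree $\nu$. By Bertini's theorem it is smooth and transversal to all flats. The hyperplanes cut smooth curves on $Y_0$, which meet in double and triple points. The triple points lie on the $\binom n2$ flats conjugate to $F_{\{0,1\}}$ and the $\binom n3$ flats conjugate to $F_{\{1,2\}}$, with $\nu$ points on each flat. Let $Y$ be the blow-up of the triple points. Each hyperplane $H$ contains $n-1$ of these flats, so its strict transform $C_H\subset Y$ satisfies
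\begin{equation}\label{selfint}
C_H^2=-(n-2)\nu .
\end{equation}
Let $Y^\circ\subset Y$ be the complement of all these curves, and let $\widehat Y^\circ\subset U^\circ$ be the cone over it. By the Lefschetz theorem for general sections \cite[Part II, 5.1]{GM}, we have $\pi_1(\widehat Y^\circ/\Sy_n)=A$.

Choose a normal subgroup $\Gamma_1$ of finite index in $A$ with $\Gamma_1\subset\Gamma$. When $G(\D)$ is finite, we take $\Gamma_1\subset\Gamma^e$. Let $N$ be a multiple of $[A:\Gamma_1]$, and of $[A:\Gamma_1]\,|G(O)|$ for every positive residue $O$ of rank two. We also take $N$ divisible by all the $e(x)$ and by the denominators of the finitely many rational exponents that occur below. Set
\[
\Gamma'=\Gamma_1\cap\ker\big(\Pi\to H_1(U^\circ,\Z/N)\big),\qquad\Lambda=\Gamma/\Gamma' .
\]
Let $\widehat Z^\circ\to\widehat Y^\circ$ be the covering with group $\Gamma'$. The group $\Pi/\Gamma'$ has exponent $N$, and the loop $t\mapsto e^{2\pi it}u$ has order $N$ in it. So scaling by $N$-th powers lifts to a free action of $\C^*$ on $\widehat Z^\circ$. Let $Z$ be the normalisation of $Y$ in $Z^\circ=\widehat Z^\circ/\C^*$, and let $D=Z\setminus Z^\circ$.

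At a node of $Y\setminus Y^\circ$, the loops around the two branches and the scaling loop are part of a basis of $H_1(U^\circ,\Z)$. Hence $Z\to Y$ is given locally by extracting the $N$-th root of the equation of each branch. So $Z$ is smooth and $D$ has simple normal crossings.

Let $L$ denote the pull-back of $\OO(1)$ to $Z$. The functions $u_i^{1/N}$ are sections of a line bundle $\LL$ with $\LL^N=L$. The complement $\widehat Z$ of the zero section in $\LL^{-1}$ contains $\widehat Z^\circ$ and maps to $M$. The group $\Lambda$ acts on $\widehat Z$ and on $Z$. We fix a $\Lambda$-invariant ample class $\Theta$ on $Z$.

A component $B$ of $D$ is \emph{of type $0$ or $1$} if it lies over a curve $C_H$ of that type. The corresponding divisor of $\widehat Z$ then maps into some $D_x$, and we put $a_B=a(x)$. Otherwise $B$ is \emph{exceptional}. It then lies over a triple flat $F$ and determines a residue $O_B$ of rank two, as in Remark \ref{local}. We put $\lambda_B=1-s(O_B)/2$. The numbers $a_B$ and $\lambda_B$ are nonnegative by (A1).

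\subsubsection*{The bundle $\E$}
Let $\E^\flat$ be the sheaf of holomorphic $U$-valued functions $\xi$ on $Z$ such that:
\begin{itemize}
\item $\operatorname{ord}_B\alpha_H(\xi)\ge Na_B$ if $B$ lies over $C_H$;
\item $\operatorname{ord}_B\alpha(\xi)\ge N\lambda_B$ for all linear forms $\alpha$ vanishing on $F$, if $B$ is exceptional and lies over $F$.
\end{itemize}
Near each point, $\E^\flat$ has a basis consisting of constant vectors multiplied by monomials in the local equations of $D$.

We compare $\E^\flat$ with the tangent bundles of two kinds of smooth local coverings of $M$, which we call \emph{charts}.
\begin{itemize}
\item At a general point of a divisor $D_x$ over $H$, the chart has coordinates $\alpha_H^{\varepsilon(x)/e(x)}$ and $n-1$ linear forms.
\item At a point over a general point of a triple flat $F$, with positive residue $O$, the chart is $\C^2\times F$, given by Lemma \ref{rank2}.
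\end{itemize}
Away from the boundary, the tangent spaces of a chart are identified with $U$. Locally on $Z$, a section of $\widehat Z\to Z$ gives a map to $M$. By the choice of $N$, this map lifts locally to the charts. The pull-back of the tangent bundle of a chart is then a sheaf of meromorphic $U$-valued functions, which does not depend on the choices made.

For a chart of the first kind, this sheaf is $\E^\flat$. Indeed, the derivative of $\alpha_H^{1-a(x)}$ along $\xi$ is regular exactly when $\operatorname{ord}_B\alpha_H(\xi)\ge Na(x)$.

Consider a chart of the second kind, near an exceptional component $B$, and let $\tau$ be a local equation of the exceptional curve of $Y$. By homogeneity, at a general point of $B$ we have $\partial/\partial y_j=\tau^{1-w_j}v_j$, where $v_1,v_2$ is a holomorphic frame of a complement of $F$. If $w_1=w_2$, we find $\E^\flat$ again. If $w_1\ne w_2$, the group $G(O)$ is diagonal. In a neighbourhood of $B$, the pull-back of the tangent bundle is then $\LL_1\oplus\LL_2\oplus(\OO\otimes F)$, where $\LL_j$ is spanned by $\partial/\partial y_j$. The line bundles $\LL_j$ have constant transition functions, so they have degree zero on $B$. In this neighbourhood,
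\begin{equation}\label{modif}
\E^\flat=\LL_1(-cB)\oplus\LL_2(cB)\oplus(\OO\otimes F),\qquad c=N(w_1-w_2)/2 .
\end{equation}

Let $\E_0$ be the vector bundle that equals the pull-back of the tangent bundle of the chart near each exceptional component with positive residue, and equals $\E^\flat$ elsewhere. Finally, set
\[
\E=\E_0\otimes\LL^{N(1-\kappa)} .
\]
The sections of $\E$ are vector fields along $\widehat Z$ which are homogeneous of weight $-\kappa$. The bundle $\E$ is $\Lambda$-equivariant. For $x\in\X$, the image $\gamma_x\in\Lambda$ of $x^{\ell(x)}$ fixes pointwise a divisor of $\widehat Z$, lying over a component $B$ of type $0$ or $1$. It acts on the fibre of $\E$ at a general point of $B$ as it does on the tangent space of the chart. Its eigenvalues there are a primitive $p(x)$-th root of unity and $n-1$ times $1$.

\begin{lemma}\label{chern}
Let $m$ be the degree of $Z\to Y$. Then
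\[
c_1(\E)\cdot L=0,\qquad2\ch_2(\E)=-m\nu\,\delta(\D).
\]
\end{lemma}

\begin{proof}
For a component $B$ over a curve $C\subset Y$, let $m_B$ be the number of sheets that meet along $B$. The numbers $m_B$ over a given $C$ add up to $m$, we have $N^2B^2=m_BC^2$, and each node of $D$ accounts for $N^2$ sheets.

The sheets are evenly distributed over an orbit of $\Pi$ in $\Omega$, up to the central scaling loop, which does not change the labels. Likewise, the sheets that meet along an exceptional $B$ are evenly distributed over an orbit of $\Pi\cap A_I$ in $O_B$. The other orbits are obtained by permuting the coordinates. Therefore, once we sum over all hyperplanes or flats of a given type, means over sheets become means over $\Omega$, or over $O_B$.

The trivial connection on $\OO\otimes U$ is logarithmic on $\E^\flat$. Let $R_B$ be its residue along $B$. By \cite{Oh},
\begin{equation}\label{ohtsuki}
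c_1(\E^\flat)=-\sum_B\tr(R_B)B,\qquad
2\ch_2(\E^\flat)=\sum_B\tr(R_B^2)B^2+2\sum_{\text{nodes}}\tr(R_BR_{B'}) .
\end{equation}
The residues are diagonal in the local bases described above. For $B$ of type $0$ or $1$, the eigenvalues of $R_B$ are $Na_B,0,\dots,0$. For $B$ exceptional they are $N\lambda_B,N\lambda_B,0,\dots,0$. We compute the contributions to $2\ch_2$.

\emph{Components of type $0$ or $1$.} By \eqref{selfint}, such a component contributes $-(n-2)\nu\,m_Ba_B^2$. At a node over a double point we have $R_BR_{B'}=0$.

\emph{Exceptional components.} Here $\tr(R_B^2)B^2=-2\lambda_B^2m_B$. At a node $B\cap B'$ we have $\tr(R_BR_{B'})=N^2\lambda_Ba_{B'}$. The sum of the $N^2a_{B'}$ over the nodes on $B$ is $m_B(2-s(O_B))=2\lambda_Bm_B$, by the definition of the curvature. So $B$ and its nodes contribute
\[
-2\lambda_B^2m_B+4\lambda_B^2m_B=m_B(2-s(O_B))^2/2 .
\]

\emph{Passage from $\E^\flat$ to $\E_0$.} In \eqref{modif} the $\LL_j$ have degree zero on $B$. So $c_1$ does not change, and $2\ch_2$ increases by $-2c^2B^2=m_Bd(O_B)/2$.

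Each exceptional component thus contributes $m_Bq(O_B)$ to $2\ch_2(\E_0)$. Adding everything up, we get
\[
2\ch_2(\E_0)=m\nu\big(n(1-\kappa)^2-\delta\big).
\]
Moreover, $L^2=m\nu$ and
\[
c_1(\E_0)\cdot L=-m\nu\Big(n\langle a_0\rangle+\tbinom n2\langle a_1\rangle\Big)=-m\nu\,n(1-\kappa).
\]
Twisting by $(1-\kappa)L$ gives both formulas.
\end{proof}

Let $\pi_1,\dots,\pi_n$ be the coordinate projectors of $U$, and set
\[
\Psi=\sum_i\pi_i\dlog u_i,\qquad\Phi=\Psi-\frac1n\dlog(u_1\cdots u_n)\,\mathrm{Id}.
\]
These forms are $\Sy_n$-invariant, and $\Phi$ descends to $Z^\circ$.

\begin{lemma}\label{higgs}
The form $\Phi$ is a $\Lambda$-invariant logarithmic Higgs field on $\E$, with the following properties:\\
(1) It has no pole along the components of type $1$.\\
(2) At a general point of a component of type $0$, its residue is a polynomial in the corresponding element $\gamma_x$.\\
(3) The only saturated subsheaves of $\E$ stable under both $\Lambda$ and $\Phi$ are $0$ and $\E$.
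\end{lemma}

\begin{proof}
Clearly $\Phi\wedge\Phi=0$. It is enough to examine the poles of $\Psi$ at a general point of each component of $D$.

In a chart over $u_1=0$, with $y=u_1^{1/e}$, the $\pi_i$ are diagonal in the frame $\partial_y,\partial_2,\dots,\partial_n$. So $\Psi-e\pi_1\,dy/y$ is regular. Since $p(x)\ge2$, the element $\gamma_x$ acts by a pseudo-reflection, and $\pi_1$ is the projector onto its nontrivial eigenspace. This proves (2).

In a chart over $u_1=u_2$, with $y=(u_1-u_2)^{2/e}$, write
\[
\Psi=\tfrac12(\pi_1+\pi_2)\dlog(u_1u_2)+\tfrac12(\pi_1-\pi_2)\dlog(u_1/u_2)+\sum_{i\ge3}\pi_i\dlog u_i .
\]
Only the second term can have a pole. The operator $\pi_1-\pi_2$ exchanges $\partial_1+\partial_2$ and $\partial_1-\partial_2$, and $\partial_y$ is a constant multiple of $y^{e/2-1}(\partial_1-\partial_2)$. As $e\ge2$, the entries of $\pi_1-\pi_2$ in the frame of the chart are $O(|y|^{1-e/2})$. On the other hand, $\dlog(u_1/u_2)=O(|y|^{e/2-1})$. So $\Psi$ is bounded, hence regular. This proves (1).

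Consider next a chart $\C^2\times F$. By the two previous cases, $\Psi$ has poles only along the divisors over the hyperplanes of type $0$. Each of these is the fixed hyperplane of a linear pseudo-reflection of $G(O)$. The residue along it is a multiple of the projector onto the nontrivial eigenspace, hence a constant matrix. By Hartogs' theorem, $\Psi$ is the sum of a regular form and of constant matrices multiplied by logarithmic derivatives of linear forms. Its pull-back to $Z$ is therefore logarithmic.

An exceptional component whose residue is not positive lies over a flat $u_i=u_j=0$, by (A3). There all the $\pi_k$ preserve $\E^\flat$, so $\Psi$ is again logarithmic.

Finally, the forms $\dlog u_i$ have nonzero differences on $Z$. A saturated $\Phi$-stable subsheaf is therefore generically spanned by some of the vectors $\partial_i$. If it is also $\Lambda$-stable, the set of their indices is $\Gamma$-stable, and (3) follows from (A2).
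\end{proof}

The next lemma uses the modification of filtrations introduced by Simpson in \cite{Si2}.

\begin{lemma}\label{degen}
There is a finite decreasing filtration $(\F^k)$ of $\E$ by saturated $\Lambda$-stable subsheaves, with $\Phi(\F^k)\subset\F^{k-1}\otimes\Omega^1_Z(\log D)$, such that $\gr\E=\bigoplus\F^k/\F^{k+1}$ is $\Theta$-semistable for the induced nilpotent Higgs field $\theta$. Moreover, $\theta$ has no pole along the components of type $0$ or $1$.
\end{lemma}

\begin{proof}
Let $\mu$ be the slope of $\E$. To a filtration having all the required properties, except perhaps semistability, we attach the number
\[
\Sigma(\F)=\sum_{k\in\Z}\big(\deg\F^k-\mu\rk\F^k\big)\in\tfrac1n\Z .
\]
If $\F^k=\F^{k-1}$, this sheaf is $\Phi$-stable, hence is $0$ or $\E$ by Lemma \ref{higgs}(3). So the sum has at most $n-1$ nonzero terms. The degrees of the subsheaves of $\E$ are bounded above, and we may choose $\F$ with $\Sigma(\F)$ maximal.

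Suppose that $(\gr\E,\theta)$ is not semistable, and let $\mathcal H$ be its maximal destabilising subsheaf. By uniqueness, $\mathcal H$ is $\Lambda$-stable. It is also graded, $\mathcal H=\bigoplus\mathcal H^k$, because the automorphisms of $\gr\E$ defined by the grading only rescale $\theta$. Let $\F'^{\,k+1}$ be the preimage of $\mathcal H^k$ in $\F^k$. As $\mathcal H$ is saturated and $\theta$-stable, $\F'$ is again a filtration of the kind considered. But $\Sigma(\F')=\Sigma(\F)+\deg\mathcal H-\mu\rk\mathcal H>\Sigma(\F)$, a contradiction.

At a general point of a component of type $0$, the fibres of the $\F^k$ are stable under $\gamma_x$. By Lemma \ref{higgs}(2) they are stable under the residue of $\Phi$, so the residue of $\theta$ is zero. For type $1$ we use Lemma \ref{higgs}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}]
Take a maximal chain of saturated subsheaves of $\gr\E$ that have slope $\mu$ and are stable under $\Lambda$ and $\theta$. Let $Q_j$ be its successive quotients. The socle of the semistable Higgs bundle $Q_j^{**}$ is $\Lambda$-stable, so it is the whole of $Q_j^{**}$. Thus each $Q_j^{**}$ is a direct sum of stable Higgs bundles of slope $\mu$. Let $S_1,S_2,\dots$ be all these summands, and write
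\[
c_1(S_i)=\frac{\rk S_i}n\,c_1(\E)+\beta_i .
\]
Then $\sum\beta_i=0$ and $\beta_i\cdot\Theta=0$. We also have $c_1(\E)\cdot L=0$ and $L^2>0$. Lemma \ref{chern}, Theorem \ref{nah}(1) and the Hodge index theorem give
\[
-m\nu\,\delta=2\sum_j\ch_2(Q_j)\le2\sum_i\ch_2(S_i)\le\frac{c_1(\E)^2}n+\sum_i\frac{\beta_i^2}{\rk S_i}\le0 .
\]
Hence $\delta\ge0$. Assume from now on that $\delta=0$, so that all these inequalities are equalities. Then the $Q_j$ are locally free, $c_1(\E)\equiv0$, and each $S_i$ has $c_1\equiv0$ and $\ch_2=0$.

(1) Theorem \ref{nah}(2) attaches to $Q_j$ a $\Lambda$-equivariant local system $\V_j$ on $Z^\circ$. The pull-back of $\bigoplus\V_j$ to $\widehat Z^\circ$ descends to $\widehat Z^\circ/\Lambda$, whose fundamental group is $\Gamma$. Let $\rho$ be its monodromy. By Lemma \ref{degen} and property (a), the matrix $\rho(x^{\ell(x)})$ has finite order and, up to inversion, the same eigenvalues as $\gamma_x$ on the fibre of $\E$. These are a primitive $p(x)$-th root of unity and $n-1$ times $1$. In particular $\rho(x^{e(x)})=1$, so $\rho$ factors through $G(\D)$.

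(2) By \eqref{ohtsuki} and $c_1(\E)\equiv0$, the divisor $\sum\tr(R_B)B$ is homologous to a multiple of $L$. Its pull-back to $\widehat Z$ is thus homologous to zero. So there is a class $\varphi\in H^1(\widehat Z^\circ,\Q)=\operatorname{Hom}(\Gamma',\Q)$ with value $\tr(R_B)$ on the loops around the divisor over $B$. After averaging over $\Lambda$, it extends to $\Gamma$. For $x\in\X$, the element $x^{\varepsilon(x)N}$ is such a loop, with $\tr(R_B)=Na(x)$. Hence $\varphi(x^{e(x)})=e(x)/\varepsilon(x)-1$. Let $\varphi_0\colon A\to\Q$ be the morphism sending each $x\in\X$ to $1/\varepsilon(x)$. Then $f=\varphi_0-\varphi$ has the required property.
\end{proof}

\section{Classification of the finite \texorpdfstring{$J$}{J}-groups}

We now prove Theorem \ref{mainintro}. We first determine which parent groups are finite and show that these are linear. We then describe the minimal infinite ones. Finally, we construct a $J$-datum for each irreducible complex reflection group.

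\subsection{Finite parent groups}

We use two further results. The first is Braun's theorem \cite[Theorem 1]{Br}: at a point of a klt pair with standard coefficients, the orbifold fundamental group of the smooth locus of a small neighbourhood is finite. The second is Hochster's theorem \cite{Ho}: a finitely generated, positively graded, reduced $\C$-algebra whose module of derivations is free is a polynomial ring.

\begin{theorem}\label{finite}
Let $\D$ be a $J$-datum of rank $n\ge3$, and let $G=G(\D)$. The following are equivalent:\\
(i) The group $G$ is finite.\\
(ii) Every residue of $\D$ is positive.\\
(iii) The group $G$ is a finite subgroup of $\mathrm{GL}_n(\C)$ such that $M=\C^n/G$, with branch divisor $\Delta$.\\
In this case, the pseudo-reflections of $G$ are its algebraic reflections, and
\[
|G|=\frac{n!}{\kappa^n\,|\Omega|}.
\]
\end{theorem}

\begin{proof}
\fbox{(ii)$\Rightarrow$(i)} We show by induction on the rank that $(M_O,\Delta_O)$ is klt for every residue $O$. This is clear in rank one. In higher rank, $(M_O\setminus0,\Delta_O)$ is klt by the induction hypothesis and Remark \ref{local}. The morphism $f$ of Theorem \ref{ineq}(2) restricts to a conjugate of $\Gamma_O$, so Lemma \ref{cone}(2) applies. In particular $(M,\Delta)$ is klt. Since $M$ is a cone, $G$ is the local orbifold fundamental group at its vertex, and it is finite by Braun's theorem.

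\fbox{(iii)$\Rightarrow$(ii)} The pair $(M,\Delta)$ is klt. By Remark \ref{local}, so is each $(M_O,\Delta_O)$, and Lemma \ref{cone}(1) applies. Residues of rank one are always positive.

\fbox{(i)$\Rightarrow$(iii)} Let $X$ be the normalisation of $M$ in the covering with group $\Gamma^e$. It is a cone, and $X/G=M$. The map $X\to M$ has ramification index $p(x)$ over $D_x$, so $X$ provides the charts of the first kind. We show that the tangent sheaf $T_X$ is free.

\emph{Step 1: choice of the surface.} Let $P_0=(X\setminus0)/\C^*$, and let $\mathcal T$ be the reflexive sheaf on $P_0$ of homogeneous vector fields of weight $-\kappa$. Let $P_j\subset P_0$ be defined by $g_1=\dots=g_j=0$. For general $g_1,\dots,g_j$, the variety $P_j$ is normal and $\mathcal T|_{P_j}$ is reflexive (see \cite[Section 1.1]{HL}). By the lemma of Enriques, Severi and Zariski, $H^1(P_{j-1},\mathcal T(-d))=0$ for large divisible $d$ and $j\le n-3$. We choose the degrees of the $g_j$ successively large enough that every section of $\mathcal T$ on the surface $P_{n-3}$ extends to $P_0$. We carry out the constructions of Section \ref{secineq} with these polynomials and with $\Gamma'\subset\Gamma^e$.

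\emph{Step 2: the bundle $\E$ has a $\Gamma^e$-invariant frame.} The representation $\rho$ is trivial on $\Gamma^e$, so each $\V_j$ has a basis of $\Gamma^e$-invariant global sections. By property (b) of Theorem \ref{nah}, each $Q_j$ is trivial as a $\Gamma^e$-equivariant bundle.

Next, $H^1(Z,\C)^{\Gamma^e}$ embeds in $H^1(\widehat Z^\circ,\C)^{\Gamma^e}=\operatorname{Hom}(\Gamma^e,\C)$. A class coming from $Z$ vanishes on the loops around $D$, in particular on the elements $x^{\varepsilon(x)N}$. It therefore vanishes on the generators $x^{e(x)}$ of $\Gamma^e$. So $H^1(Z,\OO_Z)^{\Gamma^e}=0$, and every equivariant extension of equivariantly trivial bundles is equivariantly trivial. This applies first to $\gr\E$. Its direct summands $\F^k/\F^{k+1}$ are then equivariantly trivial too, and hence so is $\E$.

\emph{Step 3: extension of the frame.} Away from the flats of codimension two, $X$ is smooth, $\widehat Z/\Gamma^e$ is the cone over $P_{n-3}$, and $\E$ is the pull-back of $T_X$. The frame of Step 2 thus gives $n$ sections of $\mathcal T$ on $P_{n-3}$ minus a finite set, which are linearly independent as vector fields. They extend to $P_{n-3}$ by reflexivity, and to $P_0$ by Step 1. We obtain homogeneous vector fields $\xi_1,\dots,\xi_n$ of weight $-\kappa$ on $X$.

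If $\xi_1\wedge\dots\wedge\xi_n$ vanished on a divisor of $X$, the image of that divisor in $P_0$ would meet $P_{n-3}$ in dimension at least one. This is impossible. The map $\OO_X^n\to T_X$ is therefore an isomorphism in codimension one, hence everywhere.

\emph{Step 4: conclusion.} By Hochster's theorem, $X$ is an affine space with homogeneous coordinates. The corresponding partial derivatives form another homogeneous basis of $T_X$, so all the coordinates have weight $\kappa$. Since $G$ commutes with $\C^*$, it acts linearly. This proves (iii).

The degree of $X\to U/\Sy_n$ is $|G|\,|\Omega|$. It also equals $n!/\kappa^n$, as the elementary symmetric functions have weights $1,\dots,n$. Finally, $G$ acts freely over $M^\circ$. Its pseudo-reflections are therefore the nontrivial elements of the inertia groups $\langle r_x\rangle$.
\end{proof}

As an application, we obtain a criterion for recognising reflection groups from a Hurwitz orbit. Recall that $A$ is the semidirect product of a free group of rank $n$, normally generated by $\sigma_0$, by the braid group $\langle\sigma_1,\dots,\sigma_{n-1}\rangle$. The resulting action of the braid group on $n$-tuples of elements of a group is the Hurwitz action.

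\begin{corollary}
Let $W$ be a group generated by elements $t_1,\dots,t_n$ of order $p\ge2$, with $n\ge3$. Assume that the Hurwitz orbit $\Omega$ of $(t_1,\dots,t_n)$ is finite. Let $\sigma_0$ act trivially on $\Omega$, and put $e=p$ on $\X_0$ and $e=\ell$ on $\X_1$. If this datum is admissible, then the number $\delta$ in \eqref{simple} is nonnegative. If moreover $\delta=0$ and all residues are positive, then $W$ is a quotient of a complex reflection group acting on $\C^n$, and the $t_i$ are images of pseudo-reflections.
\end{corollary}

\begin{proof}
The group $\Gamma$ is the semidirect product of the free group by the stabiliser of the tuple. There is a morphism $\Gamma\to W$ that sends the free generators to the $t_i$ and is trivial on the stabiliser. Every element of $\X_1$ is conjugate, under the free group, to an element of the braid group. So this morphism factors through $G(\D)$, and we apply Theorems \ref{ineq} and \ref{finite}.
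\end{proof}

\subsection{Minimal infinite parent groups}

We use Theorems A and B of \cite{CGG}. Let $(P,\Delta_P)$ be a projective klt pair of dimension $r\ge2$ with standard coefficients and orbifold Chern classes $c_1,c_2$. If $K_P+\Delta_P$ is ample and $(2(r+1)c_2-rc_1^2)\cdot(K_P+\Delta_P)^{r-2}=0$, then the pair is the quotient of the ball by a cocompact lattice. If $K_P+\Delta_P\equiv0$ and $c_2\cdot L^{r-2}=0$ for an ample class $L$, then it is the quotient of $\C^r$ by a crystallographic group.

\begin{theorem}\label{lanner}
Let $\D$ be a $J$-datum of rank $n\ge3$ whose residues of rank less than $n$ are positive.\\
(1) If $\kappa=0$, then $G(\D)/\langle\zeta\rangle$ is a crystallographic group acting on $\C^{n-1}$.\\
(2) If $\kappa<0$, then $G(\D)/\langle\zeta\rangle$ is a cocompact lattice of $\mathrm{PU}(1,n-1)$, and the centre of $G(\D)$ is the cyclic group $\langle\zeta\rangle$.
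\end{theorem}

\begin{proof}
The induction in the proof of Theorem \ref{finite} shows that $(M\setminus0,\Delta)$ is klt. By Lemma \ref{cone}(2), the pair $(P,\Delta_P)$ attached to $\Omega$ is klt and $K_P+\Delta_P\equiv-n\kappa L$.

The image of $Z$ in $P$ is a complete intersection surface contained in the orbifold locus, so it computes the orbifold Chern numbers against $L^{n-3}$. All residues of rank two are positive, so $\E_0$ is everywhere the pull-back of the orbifold tangent bundle of $M$. The vector fields of weight $0$ form an extension of the orbifold tangent bundle of $P$ by the trivial line bundle spanned by the Euler field. The pull-back of this extension to $Z$ is $\E\otimes\LL^{N\kappa}$. As $c_1(\E)\equiv0$ and $\ch_2(\E)=0$, we get
\[
c_1^2\cdot L^{n-3}=n^2\kappa^2L^{n-1},\qquad c_2\cdot L^{n-3}=\tbinom n2\kappa^2L^{n-1}.
\]
The theorems quoted above thus apply with $r=n-1$, and $G(\D)/\langle\zeta\rangle$ is the uniformising group. The last assertion holds because a lattice of $\mathrm{PU}(1,n-1)$ has trivial centre.
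\end{proof}

\subsection{Complex reflection groups as \texorpdfstring{$J$}{J}-groups}

\begin{lemma}\label{realise}
Let $W\subset\mathrm{GL}(V)$ be an irreducible complex reflection group of rank $n\ge3$ with one orbit of reflecting hyperplanes. Let $\phi\colon V/W\to U/\Sy_n$ be a finite homogeneous morphism such that:
\begin{itemize}
\item $\phi$ is \'etale over $U^\circ/\Sy_n$;
\item the preimage of $\{u_1\cdots u_n=0\}$ is the discriminant of $W$;
\item $\phi$ is ramified along every divisor lying over $\{\prod_{i<j}(u_i-u_j)=0\}$.
\end{itemize}
Then $W=G(\D)$ for a $J$-datum $\D$, and its pseudo-reflections are the algebraic reflections.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the fundamental group of $\phi^{-1}(U^\circ/\Sy_n)$, so that $M=V/W$. Let $e(x)$ be the ramification index of $V\to U/\Sy_n$ over $D_x$. As $V$ is simply connected, the kernel of $\Gamma\to W$ is generated by the $x^{e(x)}$. So $G(\D)=W$, and the groups $\langle r_x\rangle$ are the inertia groups.

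Condition (A1) holds by assumption. Condition (A3) holds by Lemma \ref{cone}(1), because $(M,\Delta)$ is klt. Suppose that $\Gamma$ preserves a proper nonempty subset $S$ of $\{1,\dots,n\}$. Then $\prod_{j\in S}u_j$ and $\prod_{j\notin S}u_j$ are nonconstant homogeneous functions on $M$ that vanish only on the discriminant. The discriminant is irreducible, so both vanish on all of it. But only one $u_j$ vanishes at its general point. This proves (A2).

All the charts are germs of $V$. If $w$ is the weight of the linear forms on $V$, the constant vector fields give a frame of $\E_0\otimes\LL^{N(1-w)}$. The first formula of Lemma \ref{chern} gives $w=\kappa$. So $\E$ is trivial, and the second formula gives $\delta=0$.
\end{proof}

We recall the results of Bessis that we need \cite[Sections 2 and 5--7]{Be}. Let $W$ be irreducible and well-generated, that is, generated by $n$ pseudo-reflections. There are basic invariants $f_1,\dots,f_n$, with $f_n$ of the highest degree $h$, in which the discriminant is a monic polynomial $\mathrm{Disc}$ of degree $n$ in $f_n$. Let $\phi$ send a point of $V/W$ to the multiset of roots of $T\mapsto\mathrm{Disc}(f_1,\dots,f_{n-1},f_n+T)$. Then $\phi$ is finite, and it is \'etale over the configurations of $n$ distinct points. Its general fibre maps equivariantly to the set of factorisations $c=t_1\cdots t_n$ of a Coxeter element into pseudo-reflections, on which the braid group acts by the Hurwitz action.

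The element $c$ fixes no nonzero vector, so $t_i\ne t_{i+1}$ for all $i$. It follows that
\begin{equation}\label{nofix}
\begin{gathered}
\text{neither a half twist nor a product of two disjoint half twists}\\
\text{fixes a point of the general fibre of $\phi$.}
\end{gathered}
\end{equation}

\begin{proposition}\label{oneorbit}
Every irreducible complex reflection group of rank at least three with one orbit of reflecting hyperplanes is the parent group of a $J$-datum.
\end{proposition}

\begin{proof}
If the group is well-generated, the map $\phi$ above satisfies the hypotheses of Lemma \ref{realise}, the last one by \eqref{nofix}.

By the classification, the only other case is $G_{31}$. Let $W$ be of type $E_8$. The group $G_{31}$ is the centraliser of a regular element of order $4$ of $W$, acting on its $\sqrt{-1}$-eigenspace. Its orbit space is the fixed locus of the scalar $\sqrt{-1}$ in $V/W$, and its discriminant is the intersection of this locus with the discriminant of $W$ (see \cite[Chapter 11]{LT}).

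Since $h=30$, the scalar $\sqrt{-1}$ acts on the roots of the discriminant by $-1$. So $\phi$ restricts to a finite map from the orbit space of $G_{31}$ to the space of configurations $\{\pm v_1,\dots,\pm v_4\}$. We identify the latter with $\C^4/\Sy_4$ by putting $u_j=v_j^2$. Where the $u_j$ are distinct and nonzero, the restricted map is \'etale, being the map induced on fixed loci by an equivariant \'etale map. The preimage of $\{u_1\cdots u_4=0\}$ is the discriminant. A half twist of two of the $u_j$ is a product of two disjoint half twists of the points $\pm v_j$. The last hypothesis of Lemma \ref{realise} thus follows from \eqref{nofix}.
\end{proof}

\begin{remark}
Let $W$ be a well-generated group as in Proposition \ref{oneorbit}. Then $\sigma_0$ acts trivially on $\Omega$, and by \eqref{simple} the datum remains a $J$-datum when the label on $\X_0$ is replaced by any $p\ge2$. The parent group becomes the quotient of the braid group of $W$ by the $p$-th powers of its braid reflections. All these quotients, including those of the classical braid groups, are therefore $J$-groups.
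\end{remark}

\begin{theorem}\label{main}
Every finite $J$-group is a complex reflection group, whose pseudo-reflections are its algebraic reflections. Every irreducible complex reflection group is a $J$-group.
\end{theorem}

\begin{proof}
A $J$-group has finite index in its parent group $G$, so if it is finite then so is $G$. In that case $G$ is a linear group whose pseudo-reflections are its algebraic reflections. This is clear in rank one, and it follows from Lemma \ref{rank2} in rank two and from Theorem \ref{finite} in higher rank. The $J$-group is thus a finite linear group generated by pseudo-reflections.

Conversely, let $W$ be an irreducible complex reflection group. Cyclic groups are the parent groups of rank one. In rank two, $W$ is a $J$-reflection group \cite{AA,Ha}, and Example \ref{exrank2} applies. In higher rank, Proposition \ref{oneorbit} leaves only the groups with two orbits of hyperplanes. These are $G(de,e,n)$ with $d\ge2$, $G_{26}$ and $G_{28}$. The group $G(de,e,n)$ is a reflection subgroup of $G(de,1,n)$, which is a parent group by Example \ref{shephard}, and so is $G_{26}$. The group $G_{28}$, of type $F_4$, is a reflection subgroup of $G_{31}$ (see \cite[Chapter 8]{LT}).
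\end{proof}

\end{document}
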